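\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Gol}{\mathcal{G}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The ternary Golay codes are algebraic-geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear code of length $n$ is called \emph{algebraic-geometric} if Goppa's construction produces it from a curve and a divisor of degree less than $n$. In 1991 Pellikaan, Shen and van Wee left open whether the ternary Golay codes are algebraic-geometric. We show that they are: both come from a divisor of degree $10$ on a genus $5$ curve over $\IF_3$. The extended code also comes from a divisor of degree $11$ on a genus $6$ curve, and neither code comes from a curve of genus $g\le 4$. This completes the list of the perfect linear codes that are algebraic-geometric.
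\end{abstract}

\section{Introduction}

Let $X$ be a genus $g$ curve over a finite field $\IF_q$, let $D=P_1+\dots+P_n$ be a sum of distinct rational points of $X$, and let $G$ be a divisor whose support is disjoint from $D$. Goppa's construction attaches to these data the linear code
\[
C(D,G)=\{(f(P_1),\dots,f(P_n)) \mid f\in L(G)\}\subseteq \IF_q^n .
\]
The triple $(X,D,G)$ is called a \emph{representation} of genus $g$ of this code. Pellikaan, Shen and van Wee \cite{psw} proved that every linear code has a representation. They call a code \emph{algebraic-geometric} if it has one with $\deg G<n$, and \emph{strongly algebraic-geometric} if it has one with $2g-2<\deg G<n$. In the second case we say that the representation is \emph{strong}. Our main result concerns the perfect ternary Golay code $\Gol_{11}$, with parameters $[11,6,5]$, and its extension $\Gol_{12}$, with parameters $[12,6,6]$.

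\begin{theorem}\label{main}
The codes $\Gol_{11}$, $\Gol_{11}^{\perp}$ and $\Gol_{12}$ are strongly algebraic-geometric. The first two have a strong representation of genus $g$ exactly when $g=5$, and the third exactly when $g=5$ or $g=6$. None of them has a representation of genus $g\le 4$, whatever the degree of the divisor.
\end{theorem}

It is shown in \cite{psw} that the only algebraic-geometric Hamming codes are those of redundancy at most $2$ and the binary $[7,4,3]$ code, and that the binary Golay codes are not algebraic-geometric. The ternary Golay codes are left undecided there, and we know of no later answer. Theorem \ref{main} supplies the missing case of the following classification.

\begin{corollary}\label{perfect}
A non-trivial perfect linear code is algebraic-geometric if and only if it is a Hamming code of redundancy $2$, the binary $[7,4,3]$ Hamming code, or the ternary Golay code.
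\end{corollary}

Bounds on the number of rational points exclude the binary Golay code, but over $\IF_3$ there are curves with twelve rational points already in genus $4$. In Section \ref{sec:codes} we see that only $g=4,5,6$ need to be considered. In Section \ref{sec:four} we rule out genus $4$ by comparing the self-duality of $\Gol_{12}$ with the pencils of degree $3$ on the curve. In Section \ref{sec:five} we obtain all three codes from the genus $5$ curve
\[
y^2=x^3+x^2-x,\qquad z^2=x^5+x^4-x .
\]
In Section \ref{sec:six} we obtain $\Gol_{12}$ from a theta characteristic on a trigonal curve of genus $6$. Corollary \ref{perfect} is deduced in Section \ref{sec:perfect}. All computations can be checked by hand.

\section{Golay codes and representations of a code}\label{sec:codes}

All curves are smooth, projective and absolutely irreducible unless we say otherwise, and all divisors are defined over the ground field. We write $K$ for a canonical divisor and $\ell(A)$ for the dimension of $L(A)$. We write $H^0(A)$ for $L(A)$ when its elements are viewed as sections of the line bundle $\mathcal{O}(A)$. Two codes are \emph{equivalent} if they differ by a permutation and a rescaling of the coordinates.

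It is convenient to let the support of $G$ meet $D$. If $m_i$ is the coefficient of $P_i$ in $G$ and $t_i$ is a uniformizer at $P_i$, we define $C(D,G)$ by means of the values $(t_i^{m_i}f)(P_i)$. This gives no new codes. Indeed, by weak approximation there is a function $h$ having order $m_i$ and any prescribed non-zero leading coefficient at each $P_i$. The divisor $G'=G-(h)$ is disjoint from $D$ and has the same degree as $G$, and $L(G')=hL(G)$. So, after reordering the points, every code equivalent to $C(D,G)$ is equal to $C(D,G')$ for such a $G'$. We may therefore work up to equivalence. We recall from \cite[Section 2.2]{stichtenoth} that $C(D,G)$ has dimension $\ell(G)-\ell(G-D)$ and that
\begin{equation}\label{dual}
C(D,G)^{\perp}\ \text{ is equivalent to }\ C(D,K+D-G).
\end{equation}

The weight of a vector $c\in\IF_3^n$ satisfies $\wt(c)\equiv c\cdot c \pmod 3$. Hence all weights of a self-orthogonal ternary code are divisible by $3$. We use the following standard facts, see \cite{pless} and \cite[Chapter 20]{ms}.

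\begin{proposition}\label{golay}
Up to equivalence, $\Gol_{12}$ is the unique ternary $[12,6,6]$ code. It is self-dual. Deleting any one of its coordinates gives a code equivalent to $\Gol_{11}$.
\end{proposition}

\begin{remark}\label{independent}
Since the dual of $\Gol_{12}$ has minimum weight $6$, any five coordinates are linearly independent on $\Gol_{12}$. So the words vanishing at $k\le 5$ given coordinates form a subspace of dimension $6-k$.
\end{remark}

Let $N_q(g)$ be the largest number of rational points of a genus $g$ curve over $\IF_q$. We need the following values \cite{serre1}, \cite{serre2}:
\begin{equation}\label{points}
N_3(0)=4,\qquad N_3(1)=7,\qquad N_3(2)=8,\qquad N_3(3)=10 .
\end{equation}

\begin{proposition}\label{range}
Let $(X,D,G)$ be a genus $g$ representation of $\Gol_{11}$, $\Gol_{11}^{\perp}$ or $\Gol_{12}$.
\begin{enumerate}
\item[$a)$] One has $g\ge 4$, and $\Gol_{11}$ has a representation on $X$.
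\item[$b)$] If the representation is strong, then $g\le5$ for the first two codes and $g\le 6$ for the third.
\item[$c)$] If the code is $\Gol_{11}$ and $g=4$, then $\deg G=9$.
\end{enumerate}
\end{proposition}

\begin{proof}
The curve has at least eleven rational points, so $g\ge4$ by \eqref{points}. The rest of $a)$ follows from \eqref{dual} in the case of $\Gol_{11}^\perp$, and by dropping a point of $D$ in the case of $\Gol_{12}$.

A strong representation of an $[n,k]$ code has $\deg G=k+g-1$ by the Riemann--Roch theorem. The inequalities $2g-2<\deg G<n$ then read $g\le k$ and $g\le n-k$. This gives $b)$.

In case $c)$ we have $\ell(G)\ge 6$, and $\ell(K+D-G)\ge5$ by \eqref{dual}. Both numbers exceed the genus, so both divisors are non-special. Hence $\deg G\ge 9$ and $17-\deg G\ge 8$.
\end{proof}

\section{Non-existence of genus $4$ representations}\label{sec:four}

In this section we suppose that $\Gol_{11}=C(D,G)$ on a genus $4$ curve $X$ over $\IF_3$, and we derive a contradiction. By Proposition \ref{range} we have $\deg G=9$, so that evaluation is an isomorphism from $H^0(G)$ to $\Gol_{11}$. Every word of $\Gol_{11}$ extends uniquely to a word of $\Gol_{12}$, and we identify $H^0(G)$ with $\Gol_{12}$ in this way. A section thus has twelve coordinates, of which the first eleven are its values at $P_1,\dots,P_{11}$.

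A hyperelliptic curve over $\IF_3$ has at most eight rational points, so $X$ is not hyperelliptic. Its canonical model is the complete intersection of a cubic and a quadric $S\subset\IP^3$. The quadric is either smooth, or a cone whose vertex is not on $X$ \cite[Section IV.5]{hartshorne}. A smooth non-split quadric has only ten rational points. Therefore $S$ is a cone or is isomorphic to $\IP^1\times\IP^1$ over $\IF_3$.

Fix a ruling of $S$. It defines a map $\pi\colon X\to\IP^1$ of degree $3$. Let $T$ be the fibre over a rational point and let $V\subseteq H^0(T)$ be the $2$-dimensional space of linear forms on $\IP^1$. The eleven points of $D$ lie on the four rational lines of the ruling, with at most three on each. So three of these lines contain three points of $D$, and we call them \emph{full}. The fourth contains two points of $D$.

We split the twelve coordinates into four \emph{blocks} of size $3$. The blocks $B_1,B_2,B_3$ consist of the points of $D$ on the full lines. The block $B_4$ consists of the two remaining points and the twelfth coordinate. Let $l_m\in V$ be a non-zero form vanishing on the $m$-th line.

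\begin{lemma}\label{vanish}
For every $s\in H^0(G-T)$ and every $m$, the word $l_ms$ vanishes on $B_m$.
\end{lemma}

\begin{proof}
Only the twelfth coordinate needs an argument. Put $W=H^0(G-T)$, a space of dimension at least $3$. Let $l,l'$ be a basis of $V$ and let $s,s'\in W$. The identity
\[
(ls)_i\,(l's')_i=(l's)_i\,(ls')_i
\]
holds for $i\le 11$, because these coordinates are values at points. Since $\Gol_{12}$ is self-dual, the sum of either side over all twelve coordinates is zero. So the identity also holds for $i=12$. This says that the linear forms $s\mapsto(ls)_{12}$ and $s\mapsto (l's)_{12}$ on $W$ are linearly dependent. Hence there is an $m$ such that $(l_ms)_{12}=0$ for all $s\in W$. If $m\ne4$, the subspace $l_mW$ would have dimension at least $3$ and would vanish at four coordinates, against Remark \ref{independent}. So $m=4$.
\end{proof}

\begin{lemma}\label{blocks}
\mbox{}
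\begin{enumerate}
\item[$a)$] There are vectors $u_1,\dots,u_4\in\IF_3^{12}$ such that $u_m$ has support exactly $B_m$ and all differences $u_m-u_k$ belong to $\Gol_{12}$.
\item[$b)$] There is a plane $\Pi\subset\IP^3$ over $\IF_3$ which cuts out on $X$ a divisor $Z+Z'$, where $Z$ and $Z'$ are effective of degree $3$, the divisor $Z$ is disjoint from $D$, and $Z'$ is disjoint from $B_1\cup B_2\cup B_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in W=H^0(G-T)$. The three forms $l_k$ with $k\ne m$ agree up to sign modulo $l_m$. By Lemma \ref{vanish}, the three words $l_ks$ therefore have the same weight $n_m(s)$ on $B_m$. For every $k$ we have
\[
\sum_{m\ne k}n_m(s)=\wt(l_ks)\equiv0\pmod 3 .
\]
Thus the four numbers $n_m(s)\in\{0,1,2,3\}$ are congruent modulo $3$. If $n_1(s)=1$, they are all equal to $1$ and $l_4s$ has weight $3$, which is impossible. So the map $W\to\IF_3^3$ sending $s$ to the restriction of $l_4s$ to $B_1$ is not surjective. Since $\dim W\ge3$, it has a non-zero kernel. An element of the kernel vanishes at the three zeros of $l_1$, and is hence divisible by $l_1$. We conclude that there is a non-zero section $\sigma\in H^0(G-2T)$.

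Let $Q$ be a quadratic form on $\IP^1$. Its value $Q(m)$ at the zero of $l_m$ is well defined, since $1$ is the only non-zero square in $\IF_3$. The map $Q\mapsto(Q(1),\dots,Q(4))$ is injective. The forms $l_k^2$ span all quadratic forms, and each of them has values $0,1,1,1$ in some order. So the image of the map is the space of vectors with sum zero.

The restriction of the word $Q\sigma$ to $B_m$ is linear in $Q$, and it vanishes when $Q(m)=0$ by Lemma \ref{vanish}. Hence there are vectors $u_m$, supported in $B_m$, such that
\[
Q\sigma=\sum_{m=1}^4Q(m)u_m\qquad\text{for all }Q .
\]
For $m\ne k$ the difference $u_m-u_k$ is thus a non-zero word of $\Gol_{12}$. Its weight is at least $6$, so $u_m$ has weight $3$. This proves $a)$. It also shows that the divisor $Z$ of zeros of $\sigma$, which has degree $3$, is disjoint from $D$.

By Riemann--Roch we have $\ell(K-Z)=\ell(Z)\ge1$. So some plane $\Pi$ cuts out a divisor $Z+Z'$ with $Z'$ effective. Suppose that $Z'$ contains a point $P$ of, say, $B_1$. Then $\ell(K-Z-P)\ge1$, and hence $\ell(Z+P)\ge2$. Now $Z+P$ is linearly equivalent to $G-E$, where $E$ is the sum of the five points of $B_1\cup B_2$ other than $P$. But $\ell(G-E)=1$ by Remark \ref{independent}. This contradiction proves $b)$.
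\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $g\le4$]
By Proposition \ref{range} it is enough to exclude the representation considered in this section. Let $\Pi$ be as in Lemma \ref{blocks}. A full line has four rational points and $\Pi$ contains at least one of them. So $\Pi$ meets each full line in its unique rational point outside $D$.

\begin{enumerate}
\item[$i)$] Suppose that $S$ is a cone. Then $\Pi$ passes through the vertex, so that $Z+Z'=\pi^*E$ for an effective divisor $E$ of degree $2$ on $\IP^1$. If $E$ were a place of degree $2$, all places in $Z$ would have even degree, whereas $\deg Z=3$. Since $E$ avoids the zeros of $l_1,l_2,l_3$, it must be twice the zero of $l_4$. The fibre over this point has the form $P+P'+P''$, where $P$ and $P'$ are in $D$. As $Z$ is disjoint from $D$, we get $Z\le 2P''$. This again contradicts $\deg Z=3$.

\item[$ii)$] Suppose that $S\simeq\IP^1\times\IP^1$. We view $S(\IF_3)$ as a $4\times4$ grid whose rows are the lines of the chosen ruling, and we call a cell \emph{empty} if it is not in $D$. Rows $1,2,3$ have one empty cell each, and these three cells lie on $\Pi$. If two of them were in the same column, then $\Pi$ would contain that column. The column would then contain at most one point of $D$, while every column contains two or three. So we may assume that the three cells are $(1,1)$, $(2,2)$ and $(3,3)$. Column $4$ now has three points of $D$ in the first three rows, so $(4,4)$ is empty. After renumbering, the last empty cell is $(4,1)$.

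Row $4$ and column $1$ are the two lines that contain only two points of $D$. We place the twelfth coordinate in the cell $(4,1)$. The twelve coordinates are then the off-diagonal cells, and the blocks of the two rulings are the rows and the columns. Lemma \ref{blocks}, applied to each ruling, gives vectors $u_i$ for the rows and $v_j$ for the columns. Put $a_{ij}=u_i\cdot v_j\in\IF_3$. The supports of $u_i$ and $v_j$ are disjoint if $i=j$ and share exactly one coordinate otherwise. So $a_{ij}=0$ if and only if $i=j$. Self-duality gives
\[
0=(u_i-u_j)\cdot(v_j-v_4)=a_{ij}-a_{i4}+a_{j4}.
\]
It follows that $a_{14},a_{24},a_{34},a_{44}$ are four distinct elements of $\IF_3$, which is absurd.\qedhere
\end{enumerate}
\end{proof}

\section{Genus $5$ representations}\label{sec:five}

Put $p=x^2+x-1$ and $r=x^4+x^3-1$. These polynomials are separable over $\IF_3$ and prime to $x$. They are coprime, since $r=(x^2+1)p-x$. Let $X$ be the curve with function field $\IF_3(x,y,z)$, where
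\[
y^2=xp,\qquad z^2=xr .
\]
The function $w=yz/x$ satisfies $w^2=pr$.

\begin{lemma}\label{curve5}
The curve $X$ has genus $5$ and twelve rational points.
\end{lemma}

\begin{proof}
The map $x\colon X\to\IP^1$ is a biquadratic covering. It has eight geometric branch points: $0$, $\infty$ and the roots of $pr$. Over each of them lie two points with ramification index $2$. The Hurwitz formula gives $2g-2=-8+16$, so $g=5$.

At $x=\pm1$ we have $xp=xr=1$, which gives the eight rational points $(x,y,z)=(\pm1,\pm1,\pm1)$. Over $x=0$ lie two rational points $O_\pm$, at which $w=\pm1$. Over $x=\infty$ lie two rational points $I_\pm$, at which $w/x^3=\pm1$.
\end{proof}

Let $D$ be the sum of the twelve rational points and let
\[
G=4O_-+4I_++2I_- .
\]
With $b=(x-1)(x+1)^2$, we consider the functions
\[
s=\frac{w+b}{x^2},\qquad f_1=\frac{(1-x)y+z}{x^2},\qquad f_2=\frac{(1+x)y+z}{x}.
\]

\begin{lemma}\label{basis}
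The functions $1,x,s,xs,f_1,f_2$ have the orders and the values displayed in Table \ref{tab}. In particular they belong to $L(G)$.
\end{lemma}

\begin{table}[h]
\[
\begin{array}{|c|rrrr|rrrr|}
\hline
 & \multicolumn{4}{c|}{\text{order at}} & \multicolumn{4}{c|}{\text{value at }(x,y,z)}\\
 & O_+ & I_- & O_- & I_+ & (1,1,1) & (1,-1,1) & (-1,1,1) & (-1,-1,1)\\
\hline
1   & \mathbf{0} & 0 & 0 & 0 & 1 & 1 & 1 & 1\\
x   & 2 & \mathbf{-2} & 2 & -2 & 1 & 1 & -1 & -1\\
s   & 4 & 2 & \mathbf{-4} & -2 & 1 & -1 & -1 & 1\\
xs  & 6 & 0 & -2 & \mathbf{-4} & 1 & -1 & 1 & -1\\
\hline
f_1 & 1 & -1 & -3 & 1 & 1 & 1 & 0 & -1\\
f_2 & 1 & -1 & -1 & -3 & 0 & -1 & -1 & -1\\
\hline
\end{array}
\]
\caption{Six functions in $L(G)$. An order is in bold when it equals the coefficient of the point in $-G$.}
\label{tab}
\end{table}

\begin{proof}
The six functions are regular outside $O_\pm$ and $I_\pm$. The functions $x,y,z$ have orders $2,1,1$ at $O_\pm$ and orders $-2,-3,-5$ at $I_\pm$. Since $z/y=w/p$, we have $z/y=\mp1$ at $O_\pm$ and $z/(xy)=\pm1$ at $I_\pm$. Expanding the products gives
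\begin{align*}
(w+b)(w-b)&=x^4,\\
\big((1-x)y+z\big)\big((1-x)y-z\big)&=x^3(x+1),\\
\big((1+x)y+z\big)\big((1+x)y-z\big)&=-x^2(x-1)^2 .
\end{align*}
In each identity, and at each of the four points, the leading terms cancel in exactly one of the two factors. The order of the other factor is evident, and the identity gives the remaining order. At $O_+,I_-,O_-,I_+$ we find in this way the orders
\[
\begin{array}{lrrrr}
w+b: & 8, & -2, & 0, & -6,\\
(1-x)y+z: & 5, & -5, & 1, & -3,\\
(1+x)y+z: & 3, & -3, & 1, & -5 .
\end{array}
\]
This gives the left half of the table. For the right half, note that at $x=\pm1$ we have $b=0$ and hence $s=xyz$.
\end{proof}

\begin{proposition}\label{golay5}
The code $C(D,G)$ is equivalent to $\Gol_{12}$.
\end{proposition}

\begin{proof}
Let $H$ be the $4\times4$ matrix and $M$ the $2\times 4$ matrix in the right half of Table \ref{tab}. Over $\IF_3$ we have $HH^t=I$ and $MM^t=0$, and $M$ has rank $2$. The automorphism $(x,y,z)\mapsto(x,-y,-z)$ fixes $1,x,s,xs$ and changes the signs of $f_1$ and $f_2$. This determines the values at the four rational points not listed in the table. Up to the signs of the first four columns, the words given by our six functions are therefore the rows of
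\[
\begin{pmatrix} I & H & H\\ 0 & M & -M\end{pmatrix}.
\]
This matrix has rank $6$. Since $\deg G=10>2g-2$, we have $\ell(G)=6$, so the rows generate $C(D,G)$. The relations $I+2HH^t=0$ and $MM^t=0$ show that the code is self-orthogonal. Its weights are thus divisible by $3$, and it suffices to show that every non-zero word has weight at least $4$.

A word has the form $(a,aH+t,aH-t)$, with $a\in\IF_3^4$ and $t$ in the row space of $M$. If $a=0$ and $t\ne0$, its weight is $2\,\wt(t)=6$. Suppose that $a\ne0$. At a position where $aH$ is non-zero, the vectors $aH+t$ and $aH-t$ cannot both vanish. So the weight is at least $\wt(a)+\wt(aH)$. Neither $H$ nor $H^{-1}=H^t$ has a zero entry. Hence, if one of $a$ and $aH$ has weight $1$, the other has weight $4$. In all cases $\wt(a)+\wt(aH)\ge4$. We conclude by Proposition \ref{golay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $g=5$]
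We have $2g-2=8$ and $\deg G=10$. So $(X,D,G)$ is a strong representation of $\Gol_{12}$. Let $D'$ be obtained from $D$ by dropping one point. Then $C(D',G)$ is equivalent to $\Gol_{11}$, and this representation is strong because $8<10<11$. By \eqref{dual}, the code $\Gol_{11}^\perp$ is represented by the divisor $K+D'-G$. This divisor has degree $9$, so that representation is strong as well.
\end{proof}

\section{Genus $6$ representations}\label{sec:six}

We first give a criterion that holds in any genus. A differential with divisor $2G-D$ and suitable residues makes $C(D,G)$ self-dual; this is the method of \cite{selfdual}. For a trigonal curve over $\IF_3$ it turns out that the condition on the residues can be automatic.

\begin{proposition}\label{theta}
Let $x\colon X\to\IP^1$ be a map of degree $3$ over $\IF_3$ in which all four rational points of $\IP^1$ split completely. Let $D$ be the sum of the twelve rational points of $X$ and let $T$ be the divisor of poles of $x$. Suppose that $Z$ is an effective divisor, disjoint from $D$, such that $2Z$ is canonical and $\ell(Z)=1$. Then $C(D,Z+2T)$ is equivalent to $\Gol_{12}$.
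\end{proposition}

\begin{proof}
Put $G=Z+2T$. We use the uniformizer $1/x$ at the points of $T$. Since $\ell(Z)=1$ and $\ell(T)\ge2$, we have $\ell(Z-nT)=0$ for $n\ge1$. By Riemann--Roch, $\ell(Z+nT)=3n$ for $n\ge1$. As $D$ is linearly equivalent to $4T$, the code $C=C(D,G)$ has dimension $\ell(Z+2T)-\ell(Z-2T)=6$.

Let $\omega$ be a differential with divisor $2Z$. Let $\varepsilon_i=\pm1$ be the value at $P_i$ of $\omega/dx$, or of $x^2\omega/dx$ when $P_i$ is in $T$. The differential $\omega/(x^3-x)$ has divisor $2G-D$. For $f,f'\in L(G)$, with words $c,c'$, the residue of $ff'\omega/(x^3-x)$ at $P_i$ is $-\varepsilon_ic_ic_i'$. By the residue theorem
\begin{equation}\label{residue}
\sum_{i=1}^{12}\varepsilon_ic_ic_i'=0\qquad\text{for all }c,c'\in C .
\end{equation}

We claim that the $\varepsilon_i$ are all equal. Choose $h\in L(Z+T)$ outside the span of $1$ and $x$. The divisor $Z$ contains no fibre of $x$, because $\ell(Z)=1$. So $h\notin\IF_3(x)$, and $1,h,h^2$ is a basis of the separable extension $\IF_3(X)/\IF_3(x)$. For $k=0,1,2$, the trace $\Tr(h^k\omega)$ is a differential on $\IP^1$ which is regular except for a pole of order at most $k$ at $\infty$. Therefore
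\[
\Tr(\omega)=0,\qquad \Tr(h\omega)=0,\qquad\Tr(h^2\omega)=\gamma\,dx
\]
for some $\gamma\in\IF_3$. The trace form is non-degenerate, so $\gamma\ne0$. Let $h_i$ be the value at $P_i$ of $h$, or of $h/x$ when $P_i$ is in $T$. On each of the four rational fibres $B$ we get
\[
\sum_{i\in B}\varepsilon_i=0,\qquad\sum_{i\in B}\varepsilon_ih_i=0,\qquad\sum_{i\in B}\varepsilon_ih_i^2=\gamma .
\]
Three elements of $\IF_3$ with sum zero are all equal or all distinct. By the first relation, the three $\varepsilon_i$ have a common value $\varepsilon$. By the other two relations, the three $h_i$ are distinct. The third relation now reads $-\varepsilon=\gamma$. This proves the claim, and \eqref{residue} shows that $C$ is self-dual.

It remains to exclude a word $c$ of weight $3$. Such a word meets at most three fibres. The polynomials in $x$ of degree at most $2$ give words of $C$ that are constant on each fibre and take arbitrary values on any three fibres. Since $c$ is orthogonal to them, its sum over each fibre is zero. So no fibre contains exactly one point of the support of $c$, and the support is a single fibre $B$. As $c\in C^\perp$, the three coordinates in $B$ are linearly dependent on $C$. Thus $\ell(G-T)\ge4$, whereas $\ell(Z+T)=3$.
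\end{proof}

Let $Y\subset\IP^1\times\IP^1$ be defined by the following polynomial, of degree $4$ in $x$ and $3$ in $y$:
\[
F(x,y)=(x^3-x)\big((x+1)(y^3-y)-y^2\big)-(y+1)(y+x^2-1).
\]
Let $\Gamma$ be the graph $y=x^2$. One computes
\begin{align}
F(x,x^2)&=\varphi(x)^2,\qquad\text{where }\varphi=(x^3-x)(x^2-x)+1,\label{square}\\
\partial F/\partial y&=(x^3-x)(y-x-1)+y-x^2.\label{derivative}
\end{align}
The quintic $\varphi$ has no root in $\IF_3$. Modulo $x^2+1$, $x^2+x-1$ and $x^2-x-1$ it is congruent to $-x-1$, $1-x$ and $x-1$ respectively. So it is irreducible. The intersection number of $Y$ and $\Gamma$ is $10$. By \eqref{square} they therefore meet in a single closed point $Z$, of degree $5$, with multiplicity $2$.

\begin{lemma}\label{curve6}
The curve $Y$ is smooth and absolutely irreducible of genus $6$. All rational points of $\IP^1$ split completely in $x\colon Y\to\IP^1$.
\end{lemma}

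\begin{proof}
The fibre over $x=0$ consists of $y=1,-1,\infty$. The fibres over $x=\pm1$ consist of $y=0,-1,\infty$, and the fibre over $x=\infty$ consists of $y=0,1,-1$. These fibres are reduced, so $Y$ is smooth at these twelve points.

By \eqref{derivative}, the restriction of $\partial F/\partial y$ to $\Gamma$ is $(x^3-x)(x^2-x-1)$, which is prime to $\varphi$. So $Y$ is smooth at $Z$. Since $\Gamma$ is ample, every component of $Y$ over $\IF_3$ passes through $Z$. Hence $Y$ is reduced and irreducible over $\IF_3$. It has a smooth rational point, so it is absolutely irreducible.

Write $\IF_9=\IF_3(i)$ with $i^2=-1$. Up to conjugation, the elements of $\IF_9\setminus\IF_3$ are $i$, $1+i$ and $-1+i$. At these values of $x$ the coefficient of $y^3$ in $F$ is non-zero, so $y=\infty$ is not in the fibre. Moreover \eqref{derivative} vanishes only at $y=1$, $i$ and $i$ respectively, and
\[
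F(i,1)=-1-i,\qquad F(1+i,i)=-1+i,\qquad F(-1+i,i)=-i .
\]
So $Y$ has no singular point with $x\in\IP^1(\IF_9)$. If $Y$ were singular, it would then have at least three geometric singular points. Its arithmetic genus is $6$, so its normalization would have genus at most $3$ and twelve rational points. This contradicts \eqref{points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $g\ge6$]
By adjunction, the effective canonical divisors of $Y$ are cut out by the divisors of degree $2$ in $x$ and $1$ in $y$ on $\IP^1\times\IP^1$. One of these is $\Gamma$, so $2Z$ is canonical. Any other meets $\Gamma$ in at most four points and cannot contain $Z$. Hence $\ell(Z)=\ell(K-Z)=1$. By Proposition \ref{theta}, the code $C(D,Z+2T)$ is equivalent to $\Gol_{12}$. The divisor $Z+2T$ has degree $11$ and $2g-2=10$, so the representation is strong. All remaining cases are excluded by Proposition \ref{range}.
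\end{proof}

\section{Perfect codes}\label{sec:perfect}

We regard the zero code, the whole space and the binary repetition codes of odd length as the trivial perfect codes.

\begin{proof}[Proof of Corollary \ref{perfect}]
By the theorem of van Lint, Tiet\"av\"ainen, Zinoviev and Leontiev, together with the uniqueness of the Golay codes, a non-trivial perfect linear code is equivalent to a Hamming code, to the binary $[23,12,7]$ Golay code or to $\Gol_{11}$ \cite[Chapters 6 and 20]{ms}. By \cite{psw}, a Hamming code of redundancy at least $2$ is algebraic-geometric exactly when its redundancy is $2$ or it is the binary $[7,4,3]$ code. The code $\Gol_{11}$ is algebraic-geometric by Theorem \ref{main}.

The binary Golay code is excluded in \cite{psw}, and we include a short argument. A representation with $\deg G\le22$ would have $\ell(G)=12$. If $G$ is non-special, then $g\le11$. If $G$ is special, equality holds in Clifford's theorem. A curve with $23$ points over $\IF_2$ is not hyperelliptic, so $G$ is then canonical and $g=12$. In both cases Serre's bound $N_2(g)\le0.83g+5.35$ \cite{serre1} shows that the curve has fewer than $23$ rational points.
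\end{proof}

\begin{remark}
The algebraic-geometric representation of the binary $[7,4,3]$ code is essentially unique \cite{psw}. We do not know whether the curve of Section \ref{sec:five} is the only genus $5$ curve on which $\Gol_{12}$ has a representation.
\end{remark}

\end{document}
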